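\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\ca[1]{{\mathcal #1}}
\newcommand\C{{\mathbb C}}
\newcommand\I{{\mathcal I}}
\newcommand\OO{{\mathcal O}}
\newcommand\reg{^{\rm reg}}
\let\de=\partial
\let\phe=\varphi
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the general index theorem]{A Short Proof of the General Index Theorem for Holomorphic Maps and Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

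\begin{abstract}
We give a short proof of the general index theorem of Abate, Bracci and Tovena, which localizes Chern classes of the normal bundle of a possibly singular subvariety. Each residue is the integral of a single Chern form. No \v Cech-de Rham cohomology, Alexander homomorphism or vanishing theorem for difference forms is needed. We also derive their index theorems for foliations and for self-maps from the Leibniz rule, without special atlases.
\end{abstract}

\maketitle

\section{Introduction}

The self-intersection number of a curve invariant under a holomorphic foliation can be read off at the singular points. Camacho and Sad \cite{CS} found this on the way to their separatrix theorem:

\begin{theorem}[Camacho-Sad]\label{th:CS}
Let $S$ be a smooth compact curve in a complex surface, invariant under a holomorphic foliation with isolated singularities. At each singular point $p\in S$ take coordinates with $S=\{y=0\}$ and a generator $a\,\de/\de x+yb\,\de/\de y$ of the foliation. Then
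\[
S\cdot S=\sum_p\Res_p\frac{b(x,0)}{a(x,0)}\,dx.
\]
\end{theorem}

Lehmann and Suwa \cite{Le,LS1,LS2} extended the formula to singular invariant subvarieties of any dimension. Analogues were then found for foliations not tangent to $S$ \cite{CMS,CL} and for self-maps fixing $S$ pointwise \cite{A,BT,ABT1}. Abate, Bracci and Tovena unified these results in their general index theorem \cite[Theorem~6.8]{ABT}. It says that if, off an analytic set $\Sigma$, a sub-bundle of $TS$ lifts to the Atiyah sheaf of $S$, then the characteristic classes of high degree of the normal bundle are sums of residues at the components of~$\Sigma$.

Their proof builds a partial connection from brackets of vector fields on an infinitesimal neighbourhood, applies Bott's vanishing theorem, and then quotes the localization theory of Lehmann and Suwa \cite{S}. That theory uses relative \v Cech-de Rham cohomology, a second vanishing theorem for the difference form of two connections, integration over a system of cells and their boundaries, and the Alexander homomorphism. The later treatments of singular $S$ known to us, such as \cite{Pe,Ar,Ma}, also rest on \v Cech-de Rham theory. (The recent index theorem of Camacho and Rosas \cite{CR} goes in another direction: it concerns curves in surfaces with a projective connection.)

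The purpose of this paper is to prove the general index theorem (Theorem~\ref{th:main} below) without this apparatus. The argument runs as follows. A vector field tangent to $S$ differentiates the equations of $S$, and this action is the partial connection. We choose one smooth connection that extends it away from~$\Sigma$. The corresponding Chern form, restricted to $S$, is supported near $\Sigma$, and its integrals against closed forms are the residues. They do not depend on the connection, because any such connection can be pasted into any other near~$\Sigma$. The outside inputs are Chern-Weil theory, Stokes' formula on analytic sets and the triangulability of analytic sets.

The theorems are those of \cite{ABT}; our contribution is the shorter route, and several of its ideas are borrowed. The vanishing lemma is Bott's, in the form given in \cite{BB} and \cite[Theorem~6.1]{ABT}. Compactly supported Chern forms and compatible connections on a resolution were used by Baum and Bott \cite{BB} for the normal sheaf of a foliation on a manifold; see \cite{KLW} for a recent account. Powers of a first Chern class are localized on closed currents in~\cite{CFS}. The action of tangent fields on the conormal sheaf is standard in logarithmic geometry; compare \cite{To}.

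Section~2 constructs the partial connection and proves the vanishing lemma, and Section~3 completes the proof. Sections~4 and~5 derive the two applications made in \cite{ABT}, to foliations and to self-maps. There the Leibniz rule replaces the computations in splitting and comfortable atlases. Statements of \cite{ABT} are numbered as in the arXiv version.

\section{Partial connections}

In this section $S$ is a $d$-dimensional submanifold, not necessarily closed, of a complex manifold $M$. We write $\I\subset\OO_M$ for its ideal sheaf and $[h]_j$ for the class of $h$ modulo $\I^j$. The normal bundle is $N_S$, and the conormal sheaf is $\ca N_S^*=\I/\I^2$. Let $F\subseteq TS$ be a holomorphic sub-bundle of rank $\ell$, with sheaf of sections $\ca F$.

\begin{definition}
A \emph{derivation with symbol} $u\in\ca T_S$ of a locally free $\OO_S$-module is a $\C$-linear endomorphism $L$ with $L(gs)=gLs+u(g)s$ for $g\in\OO_S$. A \emph{partial holomorphic connection} $D$ along $F$ assigns to each $u\in\ca F$, $\OO_S$-linearly, a derivation $D_u$ with symbol $u$. It is \emph{flat} if $F$ is involutive and $D_{[u,u']}=[D_u,D_{u'}]$.
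\end{definition}

The rule $u\langle s,t\rangle=\langle D_us,t\rangle+\langle s,D_ut\rangle$ transfers $D$ to the dual bundle and preserves flatness. We therefore pass freely between $N_S$ and $N_S^*$.

\begin{definition}
Let $\ca V$ be the sheaf, along $S$, of holomorphic vector fields $v$ on $M$ with $v(\I)\subseteq\I$. The \emph{Atiyah sheaf} is the $\OO_S$-module $\ca A=\ca V/\I\ca V$, and $\theta_1\colon\ca A\to\ca T_S$ is restriction to $S$. The bracket descends to $\ca A$ because $[hv,w]=h[v,w]-w(h)v$. An $\OO_S$-morphism $\psi\colon\ca F\to\ca A$ with $\theta_1\circ\psi=\id$ is a \emph{Lie algebroid morphism} if $F$ is involutive and $\psi$ preserves brackets.
\end{definition}

In \cite[Definition~5.5]{ABT} vector fields are first reduced modulo $\I^2$. This gives the same sheaf, since $\I^2\ca T_M\subseteq\I\ca V$.

\begin{lemma}\label{th:action}
An $\OO_S$-morphism $\psi\colon\ca F\to\ca A$ with $\theta_1\circ\psi=\id$ determines a partial holomorphic connection $D$ on $N_S^*$ along $F$. If $\psi$ is a Lie algebroid morphism, then $D$ is flat.
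\end{lemma}

\begin{proof}
A field $v\in\ca V$ preserves $\I$ and $\I^2$, so $[h]_2\mapsto[v(h)]_2$ is a derivation of $\I/\I^2$ with symbol $v|_S$. This action is $\OO_M$-linear in $v$, takes brackets to commutators, and is zero for $v\in\I\ca V$. Hence it is an action of $\ca A$. Let $D_u$ be the action of $\psi(u)$.
\end{proof}

Now fix any partial holomorphic connection $D$ on $N_S$ along $F$.

\begin{definition}
A smooth connection $\nabla$ on $N_S$ over an open subset of $S$ is \emph{adapted} if $\nabla_us=D_us$ and $\nabla_ws=0$ for all $u\in\ca F$, all $w\in T^{0,1}S$ and all local holomorphic sections $s$.
\end{definition}

In a holomorphic frame this just prescribes the restriction of the connection matrix to $F\oplus T^{0,1}S$. So adapted connections exist locally, and patching them with a partition of unity gives an adapted connection.

Throughout, $\phe$ is a homogeneous symmetric polynomial of degree $k$. Writing it in terms of elementary symmetric functions and substituting the Chern forms of $\nabla$ gives a $2k$-form $\phe(\nabla)$.

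\begin{lemma}[Bott]\label{th:Bott}
Let $\nabla$ be adapted. Then $\phe(\nabla)=0$ provided that
\begin{equation}\label{eq:range}
k>d-\ell+\lfloor\ell/2\rfloor,\qquad\text{or}\qquad D\text{ is flat and }k>d-\ell.
\end{equation}
\end{lemma}

\begin{proof}
Put $B=F\oplus T^{0,1}S$. Put $A=T^{0,1}S$ in the first case and $A=B$ in the second. We claim that the curvature $K$ vanishes on $B\times A$. Let $s$ be a holomorphic section, let $w=\de/\de\bar z^j$, and let $u$ be either in $\ca F$ or of the form $\de/\de\bar z^i$. Then $\nabla_ws=0$, $[u,w]=0$, and $\nabla_us$ is holomorphic, so $K(u,w)s=0$. If $D$ is flat, $K$ vanishes on $F\times F$ as well. This proves the claim.

At a point, take a basis of the complexified tangent space that contains bases of $A$ and $B$. The value of a product of $k$ entries of $K$ on $2k$ distinct basis vectors is a sum over the ways of pairing these vectors. In a non-zero term every vector in $A$ is paired with one outside $B$. So at most $\codim B$ of the vectors lie in $A$, while at most $\codim A$ lie outside $A$. Thus $\phe(\nabla)\ne0$ forces
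\[
2k\le\codim A+\codim B.
\]
The right side is $2d-\ell$ in the first case and $2(d-\ell)$ in the second, which contradicts \eqref{eq:range}.
\end{proof}

\section{The general index theorem}

From now on $S$ is a compact, reduced, irreducible, possibly singular subvariety of $M$ of dimension $d$. We fix an analytic subset $\Sigma\subseteq S$ containing the singular points of $S$, and put $S^o=S\setminus\Sigma$. The finitely many connected components of $\Sigma$ are denoted by $\Sigma_\lambda$, with inclusions $i_\lambda\colon\Sigma_\lambda\to S$.

\begin{definition}\label{def:ext}
An \emph{extension} of the normal bundle is a coherent sheaf $\ca N$ of $C^\infty$-modules on a neighbourhood $W$ of $S$ which is locally free along $S\reg$ and restricts there to $N_{S\reg}$. Coherence is meant in the sense needed to define Chern classes: there is a resolution
\begin{equation}\label{eq:res}
0\to E_q\to\dots\to E_0\to\ca N\to0
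\end{equation}
by smooth complex vector bundles, and $c(\ca N)=\prod_jc(E_j)^{(-1)^j}$. If an extension exists, $S$ has \emph{extendable normal bundle}.
\end{definition}

\begin{remark}
In the examples of \cite{ABT}, $\ca N$ is a vector bundle. Local freeness along $S\reg$ is left tacit in \cite[Definition~6.3]{ABT}, but the theorem is false without it. Indeed, let $S$ be a horizontal and $S'$ a vertical line in $\mathbb P^1\times\mathbb P^1$, and let $\ca N=C^\infty\otimes\OO_{S\cup S'}$. Then $\ca N$ restricts to the trivial bundle $N_S$ and $\int_Sc_1(\ca N)=1$, although the horizontal foliation has no singular points.
\end{remark}

\begin{definition}[{\cite[Definition~6.6]{ABT}}]
The variety $S$ has the \emph{Lehmann-Suwa index property of level $r$} on $\Sigma$ with respect to an object $\mathfrak F$ if the following holds. For every extension $\ca N$ and every $\phe$ of degree $k>d-r$ there are classes $\Res_\phe(\mathfrak F,\ca N;\Sigma_\lambda)\in H_{2(d-k)}(\Sigma_\lambda;\C)$, determined by $\ca N$ and the germ of $\mathfrak F$ at $\Sigma_\lambda$, such that
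\begin{equation}\label{eq:index}
\sum_\lambda(i_\lambda)_*\Res_\phe(\mathfrak F,\ca N;\Sigma_\lambda)=[S]\frown\phe(\ca N)\quad\text{in }H_{2(d-k)}(S;\C).
\end{equation}
\end{definition}

We use three classical facts. Integrals over $S$ are taken over $S\reg$.
\begin{itemize}
\item[(I)] \emph{Chern-Weil theory.} The form $\phe(\nabla)$ is closed and represents the characteristic class defined by $\phe$. For two connections over an open set $U$ one has $\phe(\nabla')-\phe(\nabla)=d\eta$, with $\eta$ supported in the support of $\nabla'-\nabla$. (Take for $\eta$ the fibre integral of the form $\phe((1-t)\nabla+t\nabla')$ on $U\times[0,1]$.)
\item[(II)] \emph{Integration on analytic sets} \cite{Lel,BH}. Smooth compactly supported forms on $M$ are integrable over $S$, and $\int_Sd\eta=0$ for every such form $\eta$. On closed forms defined near $S$, the integral is evaluation on $[S]$.
\item[(III)] \emph{Triangulability} \cite{Lo}. A compact analytic set $Z\subset M$ is a finite subcomplex of a triangulation of $M$. Hence $H^*(Z;\C)$ is the direct limit of the de Rham cohomologies of the open neighbourhoods of $Z$, and $H_*(Z;\C)$ is its dual.
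\end{itemize}

Let $D$ be a partial holomorphic connection on $N_{S^o}$ along a sub-bundle of rank $\ell$, and let $k\le d$ satisfy \eqref{eq:range}; for $k>d$ there is nothing to prove. Assume for the moment that $\ca N$ is a vector bundle.

Let $Z$ be a union of components of $\Sigma$, and let $U\subseteq W$ be open with $U\cap\Sigma=Z$. Call a connection $\nabla$ on $\ca N|_U$ \emph{admissible} if its restriction to $(S\cap U)\setminus C$ is adapted for some compact set $C$ with $Z\subseteq C\subset U$. By Lemma~\ref{th:Bott}, the restriction of $\phe(\nabla)$ to $S\reg\cap U$ then vanishes outside $C$. So for every closed $2(d-k)$-form $\alpha$ on $U$ we can set
\begin{equation}\label{eq:residue}
R_Z(\alpha)=\int_{S\cap U}\phe(\nabla)\wedge\alpha.
\end{equation}

\begin{lemma}\label{th:residue}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] Admissible connections exist, and $C$ may be any given compact neighbourhood of $Z$ in $U$.
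\item[\textup{(ii)}] The number $R_Z(\alpha)$ is independent of $\nabla$, is unchanged when $U$ is shrunk around $Z$, and is zero if $\alpha$ is exact.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Near each point of $S^o\cap U$ take an adapted connection. Extend it to an open subset of $U$ by extending its matrix in a smooth frame of $\ca N$. On $U\setminus S$ and on the interior of $C$ take arbitrary connections. Patch all of these with a partition of unity. At points of $S$ outside $C$ only the adapted ones contribute.

(ii) Let $\nabla$ and $\nabla'$ be admissible, and enlarge $C$ so that it serves for both. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $C$, and put
\[
\nabla''=\chi\nabla'+(1-\chi)\nabla.
\]
The connections $\nabla''$ and $\nabla'$ agree near $C$, and both are adapted on $(S\cap U)\setminus C$. Hence $\phe(\nabla'')$ and $\phe(\nabla')$ have the same restriction to $S\reg\cap U$. On the other hand, (I) gives $\phe(\nabla'')-\phe(\nabla)=d\eta$ with $\eta$ compactly supported in $U$. By (II),
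\[
\int_{S\cap U}\bigl(\phe(\nabla')-\phe(\nabla)\bigr)\wedge\alpha=\int_Sd(\eta\wedge\alpha)=0.
\]
To compare $U$ with a smaller neighbourhood, use (i) with $C$ inside the latter. Finally, if $\alpha=d\beta$, the integrand in \eqref{eq:residue} equals $d(\phe(\nabla)\wedge\chi\beta)$ on $S\reg\cap U$, and (II) applies again.
\end{proof}

\begin{proposition}\label{th:local}
Suppose that $S$ has extendable normal bundle, and let $D$ be a partial holomorphic connection on $N_{S^o}$ along a sub-bundle of rank $\ell$. Then $S$ has the Lehmann-Suwa index property on $\Sigma$ with respect to $D$, of level $\ell-\lfloor\ell/2\rfloor$ in general and of level $\ell$ if $D$ is flat.
\end{proposition}

\begin{proof}
First let $\ca N$ be a vector bundle. By Lemma~\ref{th:residue} and (III), $R_{\Sigma_\lambda}$ is a linear form on $H^{2(d-k)}(\Sigma_\lambda;\C)$, that is, a class in $H_{2(d-k)}(\Sigma_\lambda;\C)$. We take it as $\Res_\phe(D,\ca N;\Sigma_\lambda)$. It involves $\ca N$ and $D$ only in an arbitrarily small neighbourhood of $\Sigma_\lambda$.

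Represent a class in $H^{2(d-k)}(S;\C)$ by a closed form $\alpha$ on a neighbourhood $U\subseteq W$ of $S$. Choose disjoint open neighbourhoods $U_\lambda\subseteq U$ of the $\Sigma_\lambda$, and an admissible connection on $U$ with $C\subset\bigcup_\lambda U_\lambda$. Then
\[
\bigl\langle[S]\frown\phe(\ca N),\alpha\bigr\rangle=\int_S\phe(\nabla)\wedge\alpha=\sum_\lambda R_{\Sigma_\lambda}(\alpha|_{U_\lambda}),
\]
which is \eqref{eq:index}.

For a general extension we follow \cite[\S4]{BB}. A connection now means a family $\nabla=(\nabla_0,\dots,\nabla_q)$ of connections on the bundles in \eqref{eq:res}, with total Chern form $\prod_jc(\nabla_j)^{(-1)^j}$. Fact (I) holds with the same formula for $\eta$. Over $S^o$ the resolution is an exact sequence of vector bundles ending with $N_{S^o}$. Call $\nabla$ adapted on an open subset of $S^o$ if, for some adapted connection $\nabla_{-1}$ on the normal bundle, the maps of this sequence commute with the connections there.

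The argument above used three properties of adapted connections, and they persist.
\begin{itemize}
\item They exist locally. Split the sequence as $E_j=G_j\oplus G_{j-1}$, where $G_j\subseteq E_j$ is the kernel and $G_{-1}=N_{S^o}$, and take direct sums of connections on the $G_j$.
\item They can be patched by partitions of unity, because the conditions on $(\nabla_{-1},\dots,\nabla_q)$ are pointwise and affine.
\item They satisfy $\phe(\nabla)=0$. Indeed $\nabla_j$ preserves $G_j$, so its curvature is block triangular and its Chern form is the product of those of $G_j$ and $G_{j-1}$. The alternating product telescopes to $c(\nabla_{-1})$, and Lemma~\ref{th:Bott} applies.
\end{itemize}
So the proof goes through unchanged. The residues do not depend on the resolution either. Vector bundles are projective among sheaves of $C^\infty$-modules, so by Schanuel's lemma two resolutions become isomorphic after adding complexes $0\to G\xrightarrow{\id}G\to0$. Such a summand, with the same connection on both terms, does not alter $\phe(\nabla)$.
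\end{proof}

This gives the general index theorem.

\begin{theorem}[{\cite[Theorem~6.8]{ABT}}]\label{th:main}
Let $S$ be a compact, reduced, irreducible subvariety of a complex manifold $M$, with extendable normal bundle. Let $\Sigma\subseteq S$ be an analytic set containing the singular points of $S$, and let $\ca A$ be the Atiyah sheaf of $S^o=S\setminus\Sigma$. Let $F\subseteq TS^o$ be a sub-bundle of rank $\ell$, and $\psi\colon\ca F\to\ca A$ an $\OO_{S^o}$-morphism with $\theta_1\circ\psi=\id$. Then $S$ has the Lehmann-Suwa index property on $\Sigma$ with respect to $\psi$
\begin{itemize}
\item[\textup{(i)}] of level $\ell-\lfloor\ell/2\rfloor$;
\item[\textup{(ii)}] of level $\ell$, if $F$ is involutive and $\psi$ is a Lie algebroid morphism.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{th:local} to the partial connection of Lemma~\ref{th:action}, which is determined locally by $\psi$.
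\end{proof}

\begin{remark}
For a vector bundle $\ca N$, Lehmann and Suwa \cite{S} use an adapted connection on $S^o$ and an arbitrary one near $\Sigma_\lambda$. Their residue is an integral like \eqref{eq:residue} over a compact neighbourhood of $\Sigma_\lambda$ in $S$, corrected by a boundary integral of the difference form. If the second connection is admissible and agrees with the first near the boundary, the correction disappears. So our residues are theirs, and the known explicit formulas apply to them.
\end{remark}

\begin{example}
In the setting of Theorem~\ref{th:CS}, the generator sends $[y]_2$ to $b[y]_2$. In the dual frame, $D$ has connection form $\omega=-(b/a)(x,0)\,dx$. An admissible connection is given on $S$ by $(1-\chi)\omega$, where $\chi$ is a cut-off function equal to $1$ near $p$. Therefore
\[
R_{\{p\}}(1)=\frac{i}{2\pi}\int d\bigl((1-\chi)\omega\bigr)=\frac{i}{2\pi}\oint\omega=\Res_p\frac{b(x,0)}{a(x,0)}\,dx,
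\]
and \eqref{eq:index} for $\phe=c_1$ is the Camacho-Sad formula.
\end{example}

\section{Holomorphic foliations}

By Proposition~\ref{th:local}, each application only requires a partial connection on the conormal bundle of $S^o$. In this section and the next all sheaves are taken along $S^o$, and we omit the superscript in $\OO_S$, $\ca T_S$ and $\ca N_S$. Where a hypothesis provides a lifting, a splitting or a bounding cochain, we fix one. The residues are relative to these choices, as is the morphism $\psi$ built from them in \cite{ABT}.

\begin{definition}
A \emph{first order lifting} is a morphism of $\C$-algebras $\rho\colon\OO_S\to\OO_M/\I^2$ that splits the restriction map. It makes every $\OO_M/\I^2$-module an $\OO_S$-module, and it defines $\OO_S$-linear projections
\begin{align*}
\tilde\rho&\colon\OO_M/\I^2\to\I/\I^2,&\tilde\rho(a)&=a-\rho(a|_S),\\
\sigma^*&\colon\ca T_M/\I\ca T_M\to\ca T_S,&(\sigma^*w)(g)&=w(\rho g).
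\end{align*}
The manifold $S^o$ is \emph{comfortably embedded} with respect to $\rho$ if the projection $\I/\I^3\to\I/\I^2$ has an $\OO_S$-linear section $\kappa$. It is \emph{$2$-linearizable} if moreover $\rho$ lifts to a morphism of algebras $\rho_2\colon\OO_S\to\OO_M/\I^3$.
\end{definition}

A field $v\in\ca T_M/\I^2\ca T_M$ maps $\OO_M/\I^3$ to $\OO_M/\I^2$. With $\kappa$ and $\tilde\rho$ we can let it act on $\ca N_S^*$ even if it is not tangent to $S$. The next lemma is an intrinsic form of \cite[Proposition~5.12]{ABT}.

\begin{lemma}\label{th:L}
If $S^o$ is comfortably embedded, then $L_vs=\tilde\rho\bigl(v(\kappa s)\bigr)$ defines a derivation of $\ca N_S^*$ with symbol $\sigma^*(v|_S)$. It is $\OO_S$-linear in $v$, and $L_{hw}s=\langle w|_S,s\rangle[h]_2$ for $h\in\I$ and $w\in\ca T_M$.
\end{lemma}

\begin{proof}
If $a$ represents $\rho g$ and $y$ represents $\kappa s$, then $ay$ represents $\kappa(gs)$. Applying $\tilde\rho$ to $v(ay)=a\,v(y)+v(a)y$ gives the first assertion. The other two hold because $\tilde\rho$ is $\OO_S$-linear and is the identity on $\I/\I^2$.
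\end{proof}

In the rest of this section $\ca F\subset\ca T_M$ denotes a holomorphic foliation of $M$ of dimension $\ell\le d$, non-singular along $S^o$. Put $\ca F_S=\ca F/\I\ca F$. The lifting $\rho$ is \emph{$\ca F$-faithful} if $\ca F^\sigma=\sigma^*(\ca F_S)$ is a non-singular foliation of $S^o$ of dimension $\ell$. Then $\sigma^*$ identifies $\ca F_S$ with $\ca F^\sigma$, and we have an exact sequence of $\OO_S$-modules
\begin{equation}\label{eq:f}
0\to\ca N_S^*\otimes\ca F^\sigma\to\ca F/\I^2\ca F\to\ca F^\sigma\to0.
\end{equation}
A local frame $v_\alpha$ of $\ca F/\I^2\ca F$ over $\OO_M/\I^2$ gives a local splitting $j_\alpha$, sending $v_\alpha|_S$ to $v_\alpha$. If $v_\beta=c_{\beta\alpha}v_\alpha$, then $j_\beta-j_\alpha$ sends $v_\beta|_S$ to $\tilde\rho(c_{\beta\alpha})v_\alpha$. So the class of \eqref{eq:f} is the class
\[
\mathfrak f\in H^1\bigl(S^o,\ca N_S^*\otimes\ca F^\sigma\otimes(\ca F^\sigma)^*\bigr)
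\]
defined by this cocycle in \cite[Proposition~7.13]{ABT}. Let $T\colon\ca F^\sigma\cong\ca F_S\to\ca N_S$ be the projection to the normal bundle.

\begin{theorem}[{\cite[Theorem~7.21]{ABT}}]\label{th:fol}
Let $S$ have extendable normal bundle, and let $\Sigma$ also contain $\Sing(\ca F)\cap S$. Suppose that either
\begin{itemize}
\item[\textup{(1)}] $\ca F$ is tangent to $S^o$; or
\item[\textup{(2)}] $S^o$ is comfortably embedded with respect to an $\ca F$-faithful lifting $\rho$, and one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $S^o$ is $2$-linearizable and $\ell=d$;
\item[\textup{(b)}] $S^o$ is $2$-linearizable and has a non-singular holomorphic foliation complementary to $\ca F^\sigma$;
\item[\textup{(c)}] $\ca F/\I^2\ca F$ is a free $\OO_M/\I^2$-module on $S^o$;
\item[\textup{(d)}] $T_*(\mathfrak f)=0$ in $H^1\bigl(S^o,\ca N_S^*\otimes\ca N_S\otimes(\ca F^\sigma)^*\bigr)$.
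\end{itemize}
\end{itemize}
Then $S$ has the Lehmann-Suwa index property on $\Sigma$ with respect to $\ca F$, of level $\ell$ in case \textup{(1)} and of level $\ell-\lfloor\ell/2\rfloor$ in case \textup{(2)}.
\end{theorem}

\begin{proof}
In case (1), the inclusion $\ca F\subseteq\ca V$ induces a Lie algebroid morphism $\ca F_S\to\ca A$, and Theorem~\ref{th:main} applies.

In case (2), Lemma~\ref{th:L} shows that the $D^\alpha_u=L_{j_\alpha u}$ are local partial connections along $\ca F^\sigma$. It also shows that
\[
D^\beta-D^\alpha=(\id\otimes T)\circ(j_\beta-j_\alpha)
\]
as maps from $\ca F^\sigma$ to $\End(\ca N_S^*)=\ca N_S^*\otimes\ca N_S$. Under (d) this cocycle is a coboundary $x_\beta-x_\alpha$. Then the $D^\alpha-x_\alpha$ glue, and Proposition~\ref{th:local} applies.

It remains to see that each of (a), (b), (c) splits \eqref{eq:f}, and so implies (d). Under (c), a global frame gives a splitting. Under (a) or (b) there is a holomorphic projection $\pi\colon\ca T_S\to\ca F^\sigma$. For $v\in\ca F/\I^2\ca F$, the map $g\mapsto\tilde\rho\bigl(v(\rho_2g)\bigr)$ is a derivation from $\OO_S$ to $\ca N_S^*$, that is, a section $\tau(v)$ of $\ca N_S^*\otimes\ca T_S$. The map $\tau$ is $\OO_S$-linear, and $\tau(hw)=[h]_2\otimes\sigma^*(w|_S)$ for $h\in\I$ and $w\in\ca F$. Hence $(\id\otimes\pi)\circ\tau$ is a left splitting of \eqref{eq:f}.
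\end{proof}

\begin{remark}
In case (2) the proof uses no involutivity. In particular, in (b) any holomorphic complement of $\ca F^\sigma$ in $\ca T_S$ will do.
\end{remark}

\section{Holomorphic maps}

Let $m$ be the codimension of $S$, and let $f\not\equiv\id$ be a holomorphic self-map of $M$ fixing $S$ pointwise. The operator $\delta h=h\circ f-h$ satisfies the twisted Leibniz rule
\begin{equation}\label{eq:Leibniz}
\delta(ah)=a\,\delta h+(h\circ f)\,\delta a.
\end{equation}
The \emph{order of contact} $\nu\ge1$ is the largest integer with $\delta(\OO_M)\subseteq\I^\nu$. By \eqref{eq:Leibniz} and induction, $\delta(\I^j)\subseteq\I^{\nu+j-1}$ for $j\ge1$. Modulo $\I^{\nu+1}$ the operator $\delta$ is a derivation, so it defines the \emph{canonical section}
\[
X\colon\Sym^\nu\ca N_S\to\ca T_M/\I\ca T_M,\qquad X(\xi)(a)=\bigl\langle[\delta a]_{\nu+1},\xi\bigr\rangle.
\]
The map $f$ is \emph{tangential} if $X$ takes values in $\ca T_S$, that is, if $\delta(\I)\subseteq\I^{\nu+1}$. We consider two cases:
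\begin{itemize}
\item[(1)] $f$ is tangential, and $Y=X$;
\item[(2)] $S^o$ is comfortably embedded with respect to a lifting $\rho$, and $Y=\sigma^*\circ X\circ(df)^{\otimes\nu}$, where $df$ acts on the normal bundle.
\end{itemize}
In both, as in \cite{ABT}, we assume that $Y$ is an isomorphism onto a sub-bundle $F\subseteq TS^o$, which then has rank $\ell=\binom{m+\nu-1}{\nu}$. In case (2) this is what it means for $\rho$ to be \emph{$f$-faithful}.

The connection in the next lemma was first constructed, in coordinates, in \cite{ABT1}.

\begin{lemma}\label{th:hyper}
If $m=1$, then in both cases $\ca N_S^*$ has a partial holomorphic connection along $F$. It is determined locally by $f$ and, in case \textup{(2)}, by $\rho$ and~$\kappa$.
\end{lemma}

\begin{proof}
The map $df$ multiplies the normal line by a function $b$, so $[h\circ f]_2=b[h]_2$ for $h\in\I$. We have $b=1$ if $\nu>1$ or $f$ is tangential. In particular $b^\nu=b$ always. We define a map
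\[
P\colon\ca N_S^*\to\I^{\nu+1}/\I^{\nu+2}=(\ca N_S^*)^{\otimes\nu}\otimes\ca N_S^*.
\]
In case (1), \eqref{eq:Leibniz} gives $\delta(\I^2)\subseteq\I^{\nu+2}$, and $P$ is the map induced by $\delta$. In case (2), $\delta$ induces a map $\I/\I^3\to\I^\nu/\I^{\nu+2}$. The assignment $s_1\cdots s_\nu\mapsto\kappa(s_1)\cdots\kappa(s_\nu)$ is an $\OO_S$-linear section of $\I^\nu/\I^{\nu+2}\to\I^\nu/\I^{\nu+1}$. Let $Q$ be the complementary projection onto $\I^{\nu+1}/\I^{\nu+2}$, and put $P=Q\circ\delta\circ\kappa$.

Given $g\in\OO_S$ and $s\in\ca N_S^*$, let $a$ and $h$ represent $g$ and $s$ in case (1), and $\rho g$ and $\kappa s$ in case (2). The last term of \eqref{eq:Leibniz} lies in $\I^{\nu+1}$, so in both cases
\[
P(gs)=g\,P(s)+b\,[\delta a]_{\nu+1}\otimes s.
\]
Since $b\,X(\xi)(a)=Y(\xi)(g)$, the formula $D_{Y(\xi)}s=\langle P(s),\xi\rangle$ defines a partial holomorphic connection along $F$.
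\end{proof}

For arbitrary $m$, take charts with $S=\{z_\alpha^1=\dots=z_\alpha^m=0\}$. Let $D^\alpha$ be the local partial connection along $F$ that annihilates the frame $[z^1_\alpha]_2,\dots,[z^m_\alpha]_2$. In this frame $D^\beta_u-D^\alpha_u$ has matrix $u(J)J^{-1}$, where $J=(\de z_\alpha^r/\de z_\beta^t|_S)_{r,t\le m}$. This is the cocycle that defines the class $\mathfrak m\in H^1\bigl(S^o,\End(\ca N_S^*)\otimes F^*\bigr)$ in \cite[Proposition~8.8]{ABT}.

\begin{theorem}[{\cite[Theorem~8.10]{ABT}}]\label{th:maps}
Let $S$ have extendable normal bundle, and assume case \textup{(1)} or case \textup{(2)}, with $Y$ an isomorphism onto a sub-bundle of $TS^o$. If $m=1$ or $\mathfrak m=0$, then $S$ has the Lehmann-Suwa index property of level $\ell-\lfloor\ell/2\rfloor$ on $\Sigma$ with respect to $f$.
\end{theorem}

\begin{proof}
If $m=1$, Lemma~\ref{th:hyper} gives a partial connection along $F$. If $\mathfrak m=0$, write $D^\beta-D^\alpha=x_\beta-x_\alpha$; then the $D^\alpha-x_\alpha$ glue to give one. In either case Proposition~\ref{th:local} applies.
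\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
Abate, M.: The residual index and the dynamics of holomorphic maps tangent to the identity. Duke Math. J. {\bf 107,} 173--207 (2001).

\bibitem{ABT1}
Abate, M., Bracci, F., Tovena, F.: Index theorems for holomorphic self-maps. Ann. Math. {\bf 159,} 819--864 (2004).

\bibitem{ABT}
Abate, M., Bracci, F., Tovena, F.: Index theorems for holomorphic maps and foliations. Indiana Univ. Math. J. {\bf 57,} 2999--3048 (2008). arXiv:math/0601602.

\bibitem{Ar}
Arcangeli, P.: Index theorems for couples of holomorphic self-maps. arXiv:1604.01569 (2016).

\bibitem{BB}
Baum, P., Bott, R.: Singularities of holomorphic foliations. J. Diff. Geom. {\bf 7,} 279--342 (1972).

\bibitem{BH}
Bloom, T., Herrera, M.: De Rham cohomology of an analytic space. Invent. Math. {\bf 7,} 275--296 (1969).

\bibitem{BT}
Bracci, F., Tovena, F.: Residual indices of holomorphic maps relative to singular curves of fixed points on surfaces. Math. Z. {\bf 242,} 481--490 (2002).

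\bibitem{CL}
Camacho, C., Lehmann, D.: Residues of holomorphic foliations relative to a general submanifold. Bull. London Math. Soc. {\bf 37,} 435--445 (2005).

\bibitem{CMS}
Camacho, C., Movasati, H., Sad, P.: Fibered neighborhoods of curves in surfaces. J. Geom. Anal. {\bf 13,} 55--66 (2003).

\bibitem{CR}
Camacho, C., Rosas, R.: Geometric index theorems for holomorphic foliations and curves. arXiv:2609.22279 (2026).

\bibitem{CS}
Camacho, C., Sad, P.: Invariant varieties through singularities of holomorphic vector fields. Ann. Math. {\bf 115,} 579--595 (1982).

\bibitem{CFS}
Corr\^ea, M., Fern\'andez-P\'erez, A., Soares, M.G.: Brunella-Khanedani-Suwa variational residues for invariant currents. arXiv:1802.09093 (2018).

\bibitem{KLW}
Kaufmann, L., L\"ark\"ang, R., Wulcan, E.: Baum-Bott residue currents. arXiv:2302.08887 (2023).

\bibitem{Le}
Lehmann, D.: R\'esidus des sous-vari\'et\'es invariantes d'un feuilletage singulier. Ann. Inst. Fourier {\bf 41,} 211--258 (1991).

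\bibitem{LS1}
Lehmann, D., Suwa, T.: Residues of holomorphic vector fields relative to singular invariant subvarieties. J. Diff. Geom. {\bf 42,} 165--192 (1995).

\bibitem{LS2}
Lehmann, D., Suwa, T.: Generalizations of variations and Baum-Bott residues for holomorphic foliations on singular varieties. Int. J. Math. {\bf 10,} 367--384 (1999).

\bibitem{Lel}
Lelong, P.: Int\'egration sur un ensemble analytique complexe. Bull. Soc. Math. France {\bf 85,} 239--262 (1957).

\bibitem{Lo}
\L ojasiewicz, S.: Triangulation of semi-analytic sets. Ann. Scuola Norm. Sup. Pisa (3) {\bf 18,} 449--474 (1964).

\bibitem{Ma}
Machado, D. da Silva: Formulas for residues of type Camacho-Sad and applications. arXiv:2505.19557 (2025).

\bibitem{Pe}
Perrone, C.: Extendable cohomologies for complex analytic varieties. arXiv:0711.1823 (2007).

\bibitem{S}
Suwa, T.: Indices of vector fields and residues of singular holomorphic foliations. Hermann, Paris (1998).

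\bibitem{To}
Tortella, P.: Representations of Atiyah algebroids and logarithmic connections. arXiv:1505.04763 (2015).

\end{thebibliography}
\end{document}
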